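# Liveness of timed networks without a controller is decidable in dense time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of arbitrarily many identical timed automata that communicate by rendezvous and have no controller. We prove that parameterized liveness checking is decidable in dense time, for any number of clocks per process. Decidability was known only in discrete time. We also close the gap between PSPACE and EXPTIME that Aminof, Rubin, Spegni and Zuleger left in the discrete setting: their problem is EXPTIME-complete.

## 1. Introduction

### The problem

A *template* has finitely many locations (one initial), clocks, transitions and rules. A transition has a source location, a target location, a set of clocks to reset, and a guard. A guard is a conjunction of constraints x ∼ c with c ∈ ℕ and ∼ ∈ {<, ≤, =, ≥, >}. A *rule* is a nonempty tuple of transitions.

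A network consists of n copies of the template, all starting in the initial location with all clocks zero. A step either lets time pass or fires a rule, whose transitions are then taken simultaneously by distinct processes. Several rules may fire at the same instant. As in [1, 2, 5], there are no location invariants, so a process can always wait.

> **LIVE.** Given a template and a set of *goal* transitions, is there a run, for some n, in which time diverges and goal transitions fire infinitely often?

### Previous results

- Without clocks, liveness is decidable in polynomial time (German and Sistla [10]).
- With a controller and dense time, liveness is undecidable with one clock per process [3], and safety is undecidable with two [2].
- Without a controller, dense-time *safety* is PSPACE-complete for one clock (Abdulla, Atig, Ciobanu, Mayr and Totzke [1]). It is in EXPSPACE for several clocks (André, Jacobs, Karra and Sankur [6]).
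- Without a controller, *discrete-time* liveness is decidable (Aminof, Rubin, Spegni and Zuleger [5]). They work with RB-systems, in which finite-state processes use rendezvous and a symmetric broadcast that models a clock tick. They show that liveness checking for RB-systems is PSPACE-hard and in EXPTIME, and leave this gap open.
- In dense time, liveness is decidable when processes communicate only by reading each other's locations, under restrictions on invariants [14]. To my knowledge, the rendezvous case was open even for one clock.

### New results

**Theorem A.** LIVE is decidable in dense time, for any number of clocks and rules of any arity.

Consequently, given a timed Büchi automaton of bad behaviours, one can decide whether some process in some time-divergent run of some network behaves badly. Indeed, let each process choose at its first transition whether to run that automaton alongside, and take the accepting transitions as goals. This covers LTL specifications.

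**Theorem B.** In both dense and discrete time, with one clock and rules of arity at most two, LIVE is EXPTIME-hard for constants in {0,1} and 2EXPTIME-hard for constants in binary. Liveness checking for RB-systems is EXPTIME-complete, even for a fixed LTL formula.

The exact complexity in dense time remains open.

### Method

The key idea of [1] is that, without a controller, anything obtainable is obtainable in unlimited supply. Consumption can then be ignored and replaced by saturation. This fails along an infinite run, where a fixed population must be recycled. Moreover, strict guards can force the fractional parts of event times to drift forever, so time cannot be discretized.

We use saturation twice. Along the time axis, it removes the finite prefix of a run (Section 3). Along the *order of the fractional parts*, it breaks the recurrent part into pieces that each drift in one direction (Section 6). A single piece is decided by a positivity problem for Laurent polynomials (Section 5).

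Combining forward saturation, backward saturation and a balance equation is an idea from continuous Petri nets [9], which were related to ordered data in [11]. Lemma 6 is a one-variable form of the local–global principle of Einsiedler, Mouat and Tuncel [8], with degree information as in Dong [7].

## 2. Order graphs

An *order graph* is a finite directed multigraph with the following data.

- Each vertex has a finite chain of *registers*, and each edge has a finite chain of *variables*.
- For each edge, the registers of its source and those of its target are mapped to its variables by increasing injections. A variable *holds* the registers mapped to it.
- Some edges are *ticks*, and some ticks are *marked*.
- A *port* is a pair (edge, variable). There is a *balance cone*

  K = {x ∈ ℚ≥0^Ports : Bx = 0 and supp x ∈ 𝓕},

  where B is a rational matrix and 𝓕 is a union-closed family containing ∅.

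The cone K is closed under sums and positive scaling. Cones of this form are closed under intersections and under preimages by nonnegative linear maps. Whenever we add finite information to a graph or copy its edges, we pull K back in this way.

A *domain* is a countable linear order D with an automorphism σ. An *instance* of an edge is a strictly increasing map from its variables to D. A *valuation* of a walk chooses an instance for each edge occurrence, subject to one condition. A register with value d on one edge has value d on the next edge, or σ⁻¹(d) if the first edge is a tick. For closed walks this is required cyclically.

A *loop* is a closed walk containing a marked edge. A finite multiset of valued walks is *balanced* if, for every d, the vector counting the port occurrences with value d lies in K. A *solution* is a balanced finite multiset of valued loops. Its *support* is the set of edges it uses.

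The *line* is the domain ℚ with σ(ξ) = ξ + 1.

We use two elementary facts.

**(Density)** If the shifts at ticks are ignored, every finite walk can be valued in ℚ, edge by edge, from any increasing values of its initial registers.

**(Euler)** A finite integer circulation X splits into one closed walk per connected component. Suppose X uses each edge of a walk α strictly more often than α does. Then X − α has the same support as X, and α can be made a consecutive part of one of these closed walks. If α is closed, it can instead be split off. We usually apply this in the graph whose edges are instances.

**Lemma 1 (homogeneity).** Let X be a solution over the line, and let I be a finite set of instances of edges in its support. Then there is a solution that contains all of I, consists of powers of the loops of X, and has edge counts proportional to those of X.

*Proof.* By adding solutions, it suffices to treat one instance. For large N there is an increasing bijection φ of ℚ that commutes with +N and maps an instance of that edge in X to the desired one. For s ∈ ℤ/N put φ_s(ξ) = φ(ξ+s) − s. Then φ_s(ξ) − 1 = φ_{s+1}(ξ−1).

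For each loop and each s, traverse the loop N times and apply φ_s to its values, incrementing s after each tick. This gives valued loops. Their port counts are N times the sum of those of the images φ_s(X), so they are balanced. ∎

## 3. From networks to order graphs

Let c be the largest constant of the template, and write {t} for the fractional part of t. Suppose that at time t a process last reset clock x at time ρ_x. Its *local state* consists of its location, the integers min(⌊t⌋ − ⌊ρ_x⌋, c+1), and the fractions {t} and {ρ_x}.

Its *region* (cf. [4]) replaces the fractions by the order type of the tuple (0, {t}, ({ρ_x})_x). The region determines which guards hold. Let R_i be the set of regions that some process of some network can have on arrival at the integer time i.

The next lemma is the saturation principle of [1]; see also [6].

**Lemma 2.** Any finite family of local states with regions in R_i occurs simultaneously at time i in some run. Moreover, R_{i+1} is a computable function of R_i.

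*Proof.* Runs of equal duration can be executed side by side. Applying one increasing bijection of [0,1) to the fractional parts of all times maps runs to runs. These two facts give the first claim. They also show that a region attainable at some time in (i,i+1) is attainable at every such time, in any number of copies.

To *saturate* a set of regions, repeatedly add the results of any rule each of whose transitions is enabled in some region of the set. Saturating R_i gives exactly the regions attainable at time i. Take their delay successors inside (i,i+1), and close this set under saturation and further delays inside the interval. This gives exactly the regions attainable in (i,i+1). Delaying to i+1 gives R_{i+1}. ∎

So we can compute b, h ≥ 1 with R_{i+h} = R_i for all i ≥ b.

**The graph G.** Its vertices are the triples (i, r₀, r), where 0 ≤ i < h, r is the current region, and r₀ is the region on arrival at the current instant. The registers are the distinct elements among 0, {t}, {ρ_x}, ordered as r prescribes. There are two kinds of edges.

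- For each rule and each position in it whose transition is enabled in r, there is an *action edge* (i,r₀,r) → (i,r₀,r′). Here r′ is the resulting region. The variables are the registers of r.
- For each order type of a positive delay from r to r′ that does not pass the next integer, there is a *delay edge* (i,r₀,r) → (i′,r′,r′). Its variables are the old registers and the new {t}, with equal ones identified. If the delay does not end at an integer, then i′ = i. Otherwise i′ = i+1 mod h, we require r′ ∈ R_{b+i′}, and the edge is a marked tick if i′ = 0.

The *phase* of a vertex consists of i and the truth value of {t} = 0. For each phase, a vector on ports determines three multisets:

- the *arrivals*: targets of delay edges, counted at the port of the new {t};
- the *departures*: sources of delay edges, counted at the port of the old {t};
- the *actions*: action edges, counted at the port of {t}.

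A *move* is a tuple of action edges, one for each position of a rule. The cone K requires the following in every phase.

1. All positions of a rule have the same total count.
2. There is a list of moves, using exactly the actions of positive count, in which every source vertex is an arrival or a target of an earlier move.
3. There is such a list in which every target vertex is a departure or a source of a later move.

Conditions 2 and 3 depend only on the support, and they are union-closed by concatenating lists. The vector of any instant of an actual run satisfies all three conditions.

**Lemma 3** (cf. [9]). Suppose conditions 1–3 hold in a phase, and the total effect of the actions turns the arrivals into the departures. Then, after multiplying all counts by some positive integer, the actions can be executed as a sequence of moves.

*Proof.* Allow fractional tokens on vertices. Fire the list of condition 2 with small, rapidly decreasing rational amounts. Every vertex touched by an action now has positive mass. Do the same backwards from the departures, using condition 3.

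The remaining action counts are nonnegative and satisfy condition 1, so they form a nonnegative combination of moves. Fire this combination in many equal portions. This is possible because the segment between the two markings is positive on all touched vertices. Finally, clear denominators. ∎

A *piece* is a one-point domain, or ℚ with σ(ξ) = ξ+1, or ℚ with σ(ξ) = ξ−1.

**Lemma 4.** The following are equivalent.

(a) The instance of LIVE is positive.

(b) G has a solution using a goal action edge, over a finite ordered sum of pieces.

(c) G has such a solution over some domain.

*Proof.* (a)⇒(b). From time b on, each process follows a walk in G, stopping at the integers and at the instants when it acts. Choose times b+kh and b+(k+n)h with a goal firing between them, such that each process has the same vertex at both times and the joint order type of all registers is the same. Let V be the finite set of fractions held between these times.

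The map sending each register's first value to its last value is increasing. Extend it to an increasing piecewise linear bijection f of ℝ. Each point of V is fixed by f or lies in a maximal open interval without fixed points. On such an interval, f is conjugate by an increasing map to translation by n or −n. We can choose the conjugacy to send the points of V to rationals.

We obtain an increasing map ι from V to a finite sum of pieces, with ι(f(v)) = σⁿ(ι(v)) for all first values v. After s ticks, give the fraction v the value σ⁻ˢ(ι(v)). Every walk becomes a valued loop. The value ι(0) is fixed by σ, and the arrivals at the two chosen times coincide. So the arrivals, actions and departures counted at each value are sums of those of actual instants, and the loops are balanced.

(b)⇒(c) is trivial.

(c)⇒(a). From each loop with n ticks form n infinite walks, one starting after each tick. Start them all at time b. In each period of length h they together traverse every edge occurrence of the solution exactly once.

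Embed D in (0,1). After s ticks, read the value d as the fraction σˢ(d), except that the register for 0 is read as 0. This preserves the order on every edge, because that register is always least. Each walk now describes a legal timed behaviour of one process.

The vector of each instant is the restriction to one phase of a count vector of the solution or, at integer times, of their sum. Only finitely many vectors occur, so one multiplier N serves in Lemma 3 for all of them. Take N processes per walk.

Moves preserve r₀. We can therefore assign the tokens of Lemma 3 to processes so that each process goes from its own arrival vertex to its own departure vertex. The departure region determines which clocks are zero, so each process reaches its prescribed local state.

By Lemma 2, all the required local states can be reached together at time b. Any other processes used for this purpose then wait forever. A goal transition fires in every period. ∎

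## 4. Three tools

A *measure* is a finitely supported function ℚ → ℚ≥0. For nonzero measures of equal mass, write μ ◁ μ′ if

- μ(≤t) ≥ μ′(≤t) for all t, and
- min supp μ < min supp μ′ and max supp μ < max supp μ′.

**Lemma 5 (smoothing).** Given finitely many measures, there is a finite set U ⊂ ℚ with the following property. Replace each measure by the sum of its translates by U, and clear denominators by a common factor to obtain multisets. Whenever μ ◁ μ′ held, the k-th smallest element of the first multiset is strictly less than the k-th smallest element of the second, for every k.

*Proof.* Let U = [0,N] ∩ (1/q)ℤ, where the integer N exceeds the diameter of the union of the supports and all supports lie in (1/q)ℤ. Let μ ◁ μ′ have mass m, minima a < a′ and maxima z < z′. It suffices to show, for all grid points t, that

Σ_{u ∈ t−U} (μ(<u) − μ′(≤u)) ≥ 0.

This is clear if t < a′ or t > z+N. Otherwise [t−N,t] contains (a,a′] or (z,z′]. The sum is at least Σ_{u ∈ t−U} Δ(u) − m, where Δ(u) = μ(<u) − μ′(<u) ≥ 0. On both intervals, Δ is bounded below by a positive constant independent of q. So the sum is nonnegative once q is replaced by a large multiple. ∎

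Let 𝓡 = ℚ[y,y⁻¹]. Write ord and deg for the least and greatest exponent. A vector is *positive* if all its coordinates are.

**Lemma 6 (positivity).** Let M be a submodule of 𝓡ⁿ such that, for every real r > 0, some element of M is positive at r. Let g ∈ M have positive lowest coefficients and g′ ∈ M positive leading coefficients, in all coordinates. Then there are f ∈ M and integers k, k′ such that:

- ord f_i = ord g_i + k and deg f_i = deg g′_i + k′ for all i;
- max_i ord f_i < min_i deg f_i;
- all coefficients of f_i from ord f_i to deg f_i are positive.

*Proof.* Choose rationals 0 < a < 1/2 and z > 2 such that g is positive on (0,2a] and g′ is positive on [z/2,∞). Compactness, a partition of unity and Weierstrass approximation give f₀ ∈ M positive on [a/2,2z]. Put

f = f₀ + (a/y)ᴺ g + (y/z)ᴺ g′.

On [a/2,2z], each added term is positive or tends uniformly to zero as N grows. On (0,a/2] the second term dominates for large N, and on [2z,∞) the third does. So for large N, f is positive on (0,∞) and has the required orders and degrees.

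By Pólya's theorem [12], a polynomial that is positive on [0,∞) has all coefficients positive after multiplication by any sufficiently large power of 1+y. Multiply f by such a power. ∎

Let Γ be the group of increasing bijections of ℚ that commute with +1.

**Lemma 7 (finite generation).** Every Γ-invariant space V of finitely supported functions ℚ → ℚⁿ is spanned by the Γ-images of finitely many of its elements.

*Proof.* For a ∈ 𝓡ⁿ and u ∈ ℚ, let a[u] be the function supported on u+ℤ whose value at u+j is the coefficient of yʲ in a. Write each x ∈ V as Σ_{u∈[0,1)} x_u[u], and put s(x) = Σ_u x_u.

Let A be the module generated by all the x_u, and A′ the module generated by all the s(x). Since 𝓡 is Noetherian, the elements x of a finite set X ⊂ V suffice to generate both. Let V′ be the span of ΓX. It is closed under integer translations, that is, under multiplication by 𝓡.

For x ∈ X, some element of Γ moves u+ℤ slightly upwards and fixes the rest of the support of x. Hence x_u[u] − x_u[u′] ∈ V′ for some u′ ∈ (u,u+1). The group Γ is transitive on such pairs (u,u′). So a[u] − a[u′] ∈ V′ for all a ∈ A and all u, u′ ∈ [0,1).

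It follows that x − s(x)[0] ∈ V′ for every x ∈ V. Thus s(x)[0] ∈ V′ for x ∈ X, and therefore for all x ∈ V. So V = V′. ∎

## 5. Solutions over the line

**Theorem 8.** It is decidable whether an order graph has a solution over the line with a given support.

Delete the edges outside the given support. We may assume that every edge lies on a loop, since otherwise the answer is no. By adding unconstrained variables at the top that hold no register, we may also assume that every edge has at least two variables.

### 5.1 A decidable relaxation

A port p′ *follows* a port p if their edges are consecutive and they hold the same register of the shared vertex. A *thread* is a finite sequence of ports, each following the previous one, whose first port holds no source register and whose last port holds no target register. The first value of a thread determines its other values. Values decrease at ticks, so the port occurrences of a valued loop split into threads.

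Let 𝓕* consist of the sets in 𝓕 in which every port leads, by following ports within the set, to a port that lies on a tick or holds no target register. This family is union-closed.

A *relaxed solution* is a family μ = (μ_p) of measures, one per port, satisfying the following conditions.

- **(L1)** All ports of an edge e have the same mass m_e, and m is a circulation.
- **(L2)** For each register, the measures of the ports holding it on incoming edges, shifted by −1 on ticks, have the same sum as those of the ports holding it on outgoing edges.
- **(L3)** Bμ(ξ) = 0 for all ξ.
- **(P1)** μ_p ◁ μ_{p′} for adjacent ports p < p′ of an edge.
- **(P2)** supp μ(ξ) ∈ 𝓕* for all ξ.

The counting measures of a solution with full support form a relaxed solution. The relaxation forgets which values belong to the same process.

Fix a grid (1/q)ℤ. Identify signed measures on it with elements of 𝓡, the point k/q corresponding to yᵏ. Let M consist of the signed families satisfying (L1)–(L3), each extended by the *slack* coordinates

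(μ_p − μ_{p′})/(1−y), for adjacent ports p < p′.

The coefficients of a slack are the differences of the two cumulative distributions. Condition (L1) consists of congruences modulo 1−y. So M is a projection of the kernel of a matrix over 𝓡, and generators of M are computable.

**Lemma 9.** A relaxed solution on the grid exists if and only if the following conditions hold.

(i) For every r > 0, some element of M is positive at r.

(ii) Some g ∈ M has positive lowest coefficients, its orders ord g_p increase strictly along the ports of each edge, and every set {p : ord g_p ≤ k} lies in 𝓕*.

(iii) Some g′ ∈ M has positive leading coefficients, its degrees deg g′_p increase strictly along the ports of each edge, and every set {p : deg g′_p ≥ k} lies in 𝓕*.

Moreover, the existence of a relaxed solution is decidable.

*Proof.* A relaxed solution witnesses all three conditions, since 𝓕* is union-closed. Conversely, apply Lemma 6. At each exponent, the set of ports with nonzero coefficient is one of the sets in (ii) or (iii). So the result is a relaxed solution.

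For decidability, first note that q = 2|Ports| suffices. Given a relaxed solution, there is a nondecreasing map ℚ → (1/q)ℤ that commutes with +1 and is injective on the at most q endpoints of the supports. Pushing the measures forward along this map preserves all five conditions.

Given generators of M, condition (i) is a sentence in the decidable theory of the real field.

For (ii), order the field ℚ(y) by making y positive and infinitesimal. The nonnegative vectors in the ℚ(y)-span of M form a polyhedral cone with computable generators g¹,…,gˢ. Lowest terms do not cancel in positive combinations. So, if the cone has positive elements, their order vectors are exactly the coordinatewise minima min_j (k_j + ord gʲ) with k_j ∈ ℤ. Clearing denominators moves such an element into M and only translates its order vector. Hence (ii) is a sentence of Presburger arithmetic. Condition (iii) is symmetric. ∎

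### 5.2 The relaxation is exact

The next proposition completes the proof of Theorem 8.

**Proposition 10.** If there is a relaxed solution, there is a solution with full support.

*Proof.* Suppose first that the graph is a disjoint union of cycles. Apply Lemma 5, which preserves (L1)–(L3) and (P2). On each cycle and for each k, give every port the k-th smallest value of its multiset. By (L2) and Lemma 5 this is a valuation. Together these valuations form a solution.

In the general case we construct a finite collection W of loops covering all edges, and regard W as a disjoint union of cycles. We then verify (i)–(iii) for W. By Lemma 9 and the case just treated, this suffices.

Fix a relaxed solution μ with integer weights on a grid (1/q)ℤ. Let lo(p) and hi(p) be the endpoints of supp μ_p. Both increase strictly along the ports of each edge.

View the valued ports of μ as arcs between valued registers, using one extra node ∗ wherever a register is missing. By (L2) they form a circulation. Every arc leads to ∗, by (P2) and because values decrease at ticks. Cutting an Euler tour at ∗ splits μ into valued threads. Let L be their maximal length. For each port p, let θ_p be one of these threads that passes p with value lo(p).

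**Step 1: cuts can be continued.** A *cut edge* is an edge together with a rational *threshold* t and a division of its variables into a lower segment of *low* variables and an upper segment of *high* ones. In a walk of cut edges, consecutive edges agree on the shared registers. The threshold drops by 1 after a tick and is otherwise constant.

Call a cut edge *lo-feasible* if lo(p) < t for all its low ports, and *hi-feasible* if hi(p) > t for all its high ports.

*A lo-feasible cut edge can be continued, forwards and backwards, by lo-feasible cut edges up to and including a further tick. The same holds for hi-feasibility.*

If no register at the current end is low, follow any walk to a tick, with all variables high. Otherwise let p be the port holding the highest low register. Follow θ_p, declaring it and everything below it low. Its value is below the threshold and is at least lo of its current port, so these cut edges are lo-feasible. If θ_p ends before a tick, repeat. Each repetition strictly lowers the value being followed, and there are finitely many ports, so the procedure terminates. For hi-feasibility, use the lowest high register and a thread through the value hi(p).

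By iterating, we can pass arbitrarily many ticks. Once the threshold is below every lo(p), all variables of a lo-feasible cut edge are high. In particular, every vertex starts a *flush*: a walk with a consistent division that begins with all registers low and ends with all registers high.

**Step 2: ties can be broken.** A *weak valuation* is defined like a valuation, but with nondecreasing maps on edges.

*A weak valuation of a loop can be made strict by arbitrarily small changes, without moving the threads that are involved in no tie.*

Draw an arc γ → γ′ if thread γ lies below thread γ′ on some edge and has the same value there. Lift a path of arcs to the infinite unrolling of the loop. Along it, the value plus the number of elapsed ticks is constant, whereas this quantity differs between distinct lifts of a thread. So a cycle of arcs would lift to a cycle, contradicting (Density). Now lower each thread by ε times the length of the longest path of arcs starting from it.

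**Step 3: threads extend to loops.** Call a valued thread or loop *admissible* if each of its ports p has value at least lo(p).

*Every admissible thread γ with values on the grid belongs to an admissible valued loop.*

Along γ, take its value as the threshold, and declare low the variables strictly below it. These cut edges are lo-feasible. By Step 1, extend them to a lo-feasible walk π whose first threshold exceeds every lo(p) and whose last vertex has only high registers.

Prefix π with a closed walk consisting of a flush and a return walk. On this prefix there are two consistent divisions. One is that of the flush, continued with everything high. The other is obtained by propagating the division at the start of π backwards. Declare a variable low if it is low in either. The prefix is lo-feasible because its thresholds are large. Finally, append to π an all-high walk that passes a marked edge and returns to the start.

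The result is a loop with n ≥ 1 ticks. It starts with all registers low, at a threshold t₀ exceeding every lo(p). It ends with all registers high, at threshold t₀ − n.

Put η = 1/(2q). At threshold t, give low variables the value t − η, give γ the value t, and give all other variables the value t − η + n. This is a weak valuation of the loop. The thread γ has no ties, and every other port p has value strictly above lo(p). Apply Step 2.

Reversing both time and order gives the same statement with the bounds "at most hi(p)".

For each thread of length at most 2L, fix a *lower carrier*: an admissible valued loop containing that thread at its least admissible value. Fix an *upper carrier* symmetrically. Let W₀ be the finite collection of all carriers. It covers every edge.

**Step 4: threads can be completed.** Let γ = p₁…p_k be any valued thread, with values ξ₁,…,ξ_k. The translate of μ by ξ_i − lo(p_i) contains a translate of θ_{p_i}. Write it as α_i p_i β_i, where the displayed p_i has value ξ_i. Both α₁ and β_k are empty. Regroup these k threads as γ and the threads α_{i+1}β_i for i < k.

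Thus γ, together with *completing* threads of length at most 2L, forms a sum of k translates of μ. Up to their values, the completing threads depend only on p₁…p_k. They are admissible if γ is.

Now let W ⊇ W₀ be any finite collection of loops, and let ν be a weak valuation of w ∈ W. Let Φ(w,ν) be the family of measures on the ports of W consisting of ν and the completions of all its threads. Each completing thread is placed on its lower carrier. Then Φ(w,ν) satisfies (L2), (L3) and (P2) for W, and its port masses do not depend on ν.

**Step 5: weak solutions.** *Let w ∈ W₀, and choose two adjacent ports on one of its edges. There is a multiset of weakly valued loops that satisfies (L3) and contains a power of w in which these two ports have different values at least once.*

For this step only, replace μ by the sum of its translates by all grid points of [−N,N]. This is again a relaxed solution, so Step 1 applies to it. For large N, the supports of all measures and slacks are grid intervals, and all values of w lie strictly between max lo and min hi.

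Choose t₀ strictly between the values of the two chosen ports, such that t₀ + ℤ avoids the grid and the values of w. Consider cut edges with thresholds t ∈ t₀ + ℤ. For an edge e with ports p₁ < … < p_k, put

F₀ = m_e, F_j = μ_{p_j}(<t) for 1 ≤ j ≤ k, F_{k+1} = 0.

Give the cut edge with j low variables the weight F_j − F_{j+1}. By (L1) and (L2), these weights are conserved at every triple (vertex, division, threshold).

A weight is positive exactly when the cut edge is both lo-feasible and hi-feasible. At each threshold, one of these two requirements is vacuous. By Step 1, every cut edge of positive weight therefore leads to a tick through cut edges of positive weight.

At very large thresholds, only all-low cut edges have positive weight. At very small thresholds, only all-high ones do. In both cases the weights are m_e. Let T be a large multiple of the number of ticks of w. Keep the thresholds in (t₀−T, t₀+T], and identify each all-high vertex at t₀−T with its all-low copy at t₀+T. This gives a finite circulation.

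Every component of this circulation contains a tick, so it passes through the identified vertices. For large T it then contains a marked edge, since one can be reached from there along all-low edges.

Comparing the values of w with the threshold turns a power of w into a closed walk of positive-weight cut edges. We align it so that it passes the chosen edge at threshold t₀. Multiply the circulation by a large integer, split off this walk, and split the rest into loops by (Euler).

At threshold t, give low variables the value t − T and high variables the value t + T. This is consistent across the identification, so it weakly values all the loops, and it separates the two chosen ports. At each threshold, the low ports are counted by a multiple of μ(<t) and the high ports by a multiple of μ(>t). Hence (L3) holds.

**Step 6: conclusion.** Apply Step 5 to all loops of W₀ and all pairs of adjacent ports. Let W consist of W₀ and all the other loops produced. Each w ∈ W∖W₀ comes with a weak valuation ν′_w, and has a strict valuation by Step 2.

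For every w ∈ W choose an admissible strict valuation ν_w. For a lower carrier take its given valuation; for any other loop, translate a strict valuation upwards. Take a grid containing all the values involved, and let M be the module of W on this grid.

*Condition (i).* The multisets from Step 5 sum to an element f₀ ∈ M with nonnegative coefficients. All its coordinates belonging to W₀, including the slacks, are nonzero. Put

d = Σ_{w ∈ W∖W₀} (Φ(w,ν_w) − Φ(w,ν′_w)).

All port masses of d vanish, so d satisfies (L1) and defines an element of M. For rational 0 < ε < 1, the coordinates of f₀ + εd outside W₀ are nonzero and have nonnegative coefficients. For any given r > 0, the coordinates in W₀ are positive at r when ε is small.

*Condition (ii).* Put Z = Σ_{w∈W} Φ(w,ν_w). All completing threads are admissible, and each lower carrier holds its thread at the least admissible value. So the least point of supp Z_p is the value of p in ν_w, for every port p of every w.

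The family g = (1−y)Z has zero masses and therefore defines an element of M. Its orders increase strictly along each edge. Its slacks are the differences Z_p − Z_{p′}, which have positive lowest coefficients. The sets {p : ord g_p ≤ k} are unions of supports of vectors Z(ξ), so they lie in 𝓕*.

*Condition (iii)* is symmetric, using upper carriers and the factor y − 1. ∎

## 6. Arbitrarily many pieces

### 6.1 Layered graphs

In a *layered graph*, each vertex and edge has a chain of *layers*. Each layer has its own, possibly empty, chain of registers or variables. The injections are increasing on layers and within each layer. Ticks, marked edges and the cone K are as before.

A *flat valuation* takes values in the line and is required to be increasing only within each layer. A *flat solution* is a balanced finite multiset of flat-valued loops. Lemma 1 holds for flat solutions, with the same proof. Theorem 8 also holds: refine each vertex and edge by a total preorder on all its values, identify equal values, and enumerate the refined supports.

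A *levelling* of a loop gives each layer occurrence a rational *level*. Levels increase strictly along the layers of each edge, and are preserved from edge to edge, also at ticks. A *full solution* is a finite multiset of flat-valued, levelled loops whose port counts lie in K at every pair (level, value).

**Lemma 11.** LIVE reduces to deciding whether a layered graph, all of whose loops can be levelled, has a full solution using one of a given set of edges.

*Proof.* Refine G by dividing the registers and variables consistently into consecutive layers, and colouring each layer +, − or 0. Reverse the order inside layers of colour −. A layer of colour 0 must be a singleton; at vertices we keep the layer but delete its register. Require that the ports of each colour project to a vector in K.

A solution as in Lemma 4(b) gives a full solution. The level of a layer is the index of its piece. An element ξ of a piece gets the value ξ, −ξ or 0, according to the colour.

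Conversely, a full solution gives a solution as in Lemma 4(c). Its domain is the lexicographically ordered sum of one piece for each pair (level, colour). For colour 0, all values at a level are merged. This preserves balance because K is closed under sums.

It remains to ensure that every loop can be levelled. Refine again, recording a base vertex v₀ and the joint order type of the current levels and a fixed tuple of levels for v₀. Keep an edge marked only if it ends in v₀ with the current levels equal to the base levels. Every loop of the new graph can be levelled by density, starting after a marked edge. Every levelled loop of the old graph lifts, by taking as base the vertex and levels after one of its marked edges. ∎

Fix such a graph. The layer occurrences of a loop split into *strands*, which are maximal sequences linked through vertices. A strand is a path, or a cycle going once around the loop. Strand a *precedes* strand a′ if it lies below a′ on some edge, and we close this relation transitively. It is acyclic because the loop can be levelled.

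### 6.2 Saturation along the levels

Let S be a set of edges, and let E be a set of pairs (edge of S, layer). An *E-reaction* is a finite multiset of flat-valued loops in S whose strands are tagged *past*, *active* or *future*, such that:

- on each edge, the past layers come first, then at most one active layer, then the future layers;
- every past layer occurrence belongs to E;
- the ports in active layers are balanced.

No balance is required of past layers. As in [1], they are treated as available in unlimited supply.

Reactions are the flat solutions of a finite tagged graph. So Theorem 8 lets us compute the increasing sequence

E₀ = ∅, E_{j+1} = {pairs that are active in some E_j-reaction}.

Call S *generated upwards* if this sequence reaches all pairs of S. Define *generated downwards* by reversing the order of the layers.

**Proposition 12.** There is a full solution with support S if and only if there is a flat solution with support S and S is generated both upwards and downwards.

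*Proof.* Forgetting levels turns a full solution into a flat one. For each level ℓ, tag the strands below, at and above ℓ as past, active and future. Induction on the levels shows that S is generated upwards. The downward case is symmetric.

We prove the converse in five steps. Say that a strand is *over* E if all its layer occurrences belong to E.

**Step 1: strands occur in reactions.** *Let a be a strand over E_{j+1} in a flat-valued loop in S. Then a, with its values, is an active strand of some E_j-reaction.*

Tag the edges along a so that a is active. Each of these tagged edges occurs in an E_j-reaction. Add these reactions, apply Lemma 1, and multiply. We obtain a reaction that uses each instance along a more often than a does. Now apply (Euler) in the tagged graph. If a is cyclic, split off its loop. Otherwise, make it a consecutive part of a loop.

**Step 2: finitely many helpers suffice.** The *imbalance* of a valued strand is the function ξ ↦ Bx(ξ), where x(ξ) counts its ports with value ξ. Let V_j be the span of the imbalances of the active strands of all E_j-reactions. It is Γ-invariant, because Γ maps reactions to reactions.

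By Lemma 7, we can choose finitely many E_j-reactions such that the Γ-images of the imbalances of their active strands span V_j. For each pair in E_{j+1}, also choose an E_j-reaction in which that pair is active. Call the active strands of the chosen reactions *j-helpers*. All predecessors of a j-helper are past, and hence over E_j.

*Every strand a as in Step 1 becomes balanced after adding a nonnegative rational combination of valuations of j-helpers.*

Indeed, the imbalance of a lies in V_j by Step 1. The negative of a helper's imbalance is the sum of the imbalances of the other helpers in its reaction. So a nonnegative combination of valued helpers cancels the imbalance of a.

For every valued port in the resulting sum, now add the active part of a translated chosen reaction that contains this valued port. At each value, the support is then a union of members of 𝓕. So the sum is balanced.

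Choose helpers in the same way for the downward sequence. Both sequences stabilize, so finitely many loops are chosen in all.

**Step 3: a cone of count vectors.** By Lemma 1 and (Euler), some flat solution X with support S contains all the chosen loops. Let W be the collection of its loops, with repetitions treated as distinct. Let 𝒜 be the finite set of their strands.

A *flow* on a strand is a finitely supported nonnegative rational weighting of the instances of its layers that is conserved along the strand. Its *mass* is the total weight on any one layer occurrence. A flow is a nonnegative combination of valuations of the strand or, if the strand is cyclic, of its powers.

Let C ⊆ ℚ≥0^𝒜 be the set of mass vectors of families of flows whose sum is balanced. It is a convex cone, and X shows that it contains the all-ones vector **1**.

*For every u ∈ C, we have N·**1** − u ∈ C for all large N.*

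To see this, apply Lemma 1 to X, regarded as a flat solution of the disjoint union of cycles W. We get balanced flows of equal mass that use every instance used by the flows for u. Subtract the flows for u from a large multiple of these. The result is conserved, satisfies the linear equations and has unchanged support. So it is balanced.

**Step 4: distributing the levels.** The *rank* of a ∈ 𝒜 is the least j such that a and all its predecessors are over E_j. If a has rank j+1, Step 2 gives a vector uᵃ ∈ C that is positive at a and is otherwise supported on j-helpers. The predecessors of these helpers have rank at most j.

List the strands by increasing rank, in an order compatible with precedence. List the vectors uᵃ in the same order. Every strand appears in the support of some vector. Its first appearance is strictly later than the first appearance of each of its predecessors.

Scale these vectors by rapidly decreasing positive factors. Then every prefix sum F satisfies F_a ≥ F_{a′} whenever a precedes a′. Place the scaled vectors, in this order, at increasing negative levels. Symmetrically, use downward generation to place vectors at decreasing positive levels.

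Let u be the sum of all the vectors placed so far, and place N·**1** − u ∈ C at level 0. Each strand a now has a measure λ_a on levels, of mass N. By construction, λ_a ◁ λ_{a′} whenever a precedes a′.

**Step 5: assembling the solution.** Apply Lemma 5 to the measures λ_a. The vector at each level still lies in C. For each w ∈ W and each k, form a copy of w in which every strand receives its k-th smallest level. These copies are levelled.

At each level, choose balanced flows witnessing membership in C. The flow on a strand a has mass equal to the number of copies in which a has that level. Replace every copy by N₁ copies of its N₂-th power, with N₁ and N₂ sufficiently divisible, and multiply all flows by N₁N₂. The valuations making up the flows can then be dealt out exactly to the strands of the copies. Values on different strands do not constrain each other. We obtain a full solution with support S. ∎

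**Proof of Theorem A.** Construct the layered graph of Lemma 11. For each set S of edges containing a goal edge, test the three conditions of Proposition 12 using Theorem 8. ∎

## 7. Lower bounds

We now prove Theorem B. Fix a language in EXPTIME (respectively 2EXPTIME) and an input. Build the input into the control of a deterministic machine with two binary stacks, initially filled with zeros, and an absorbing accepting state. For a polynomially bounded m ≥ 2, the input is accepted if and only if the machine is in that state after T steps. This holds for every T ≥ 2ᵐ (respectively T ≥ 2^(2ᵐ)).

### A recurrence

Write v⁺ = max(0,v). Following Siegelmann and Sontag [13], encode a stack b₁b₂… as s = Σ_i (2b_i+1)4⁻ⁱ. Then:

- the top bit is b = (4s−2)⁺ − (4s−3)⁺;
- popping gives 4s − 2b − 1, and pushing b′ gives (s + 2b′ + 1)/4;
- the conjunction of three bits α, β, γ is (α+β+γ−2)⁺;
- the product of a bit χ and a value v ∈ [0,1] is (v+χ−1)⁺.

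Store s − 1/3 for each stack, and an indicator for each noninitial state. The initial configuration is then the zero vector. So T steps of the machine are described by a recurrence

y*_k = (c + Ly*)_k⁺ for 1 ≤ k ≤ n,

where L is strictly lower triangular and y*_n ∈ {0,1} indicates acceptance. The indices form T blocks of polynomial size. All blocks have the same coefficients, and each refers only to itself and the preceding block.

### A linear program

Choose a polynomially bounded integer 1/ε ≥ 1 that is at least four times every column sum of |L|. Then y* is the unique minimizer of Σ εᵏ y_k subject to y ≥ 0 and y ≥ c + Ly.

To prove this, let y be feasible. Put δ_k = y_k − (c+Ly)_k⁺ ≥ 0 and Δ = Σ εᵏ |y_k − y*_k|. Since v ↦ v⁺ is 1-Lipschitz,

Σ εᵏ |y_k − y*_k − δ_k| ≤ Δ/4.

Hence Σ εᵏ δ_k ≥ 3Δ/4, and so Σ εᵏ (y_k − y*_k) ≥ Δ/2.

By linear programming duality, the machine therefore accepts if and only if the following homogeneous system has a nonnegative rational solution with u > 0:

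(I−L)y ≥ uc, (I−L)ᵀz ≤ u(εᵏ)_k, c·z ≥ Σ εᵏ y_k, y_n ≥ u.

We make the constraints local by introducing new variables:

- copies u_k = u_{k−1} of u;
- w₁ = εu₁ and w_k = εw_{k−1}, which replace uεᵏ;
- H_k = ε(y_k + H_{k+1}) and J_k = c_k z_k + J_{k+1}, with H_{n+1} = J_{n+1} = 0.

The third constraint becomes J₁ ≥ H₁. Write signed variables as differences, and equations as pairs of inequalities.

Every constraint now says that a linear form with polynomially bounded integer coefficients is nonnegative. A variable of block t occurs only in constraints of blocks t−1, t and t+1. Its coefficients depend only on its position in the block and on the *class* of the block: first, last or interior.

### The network

There is one clock x. The integer time τ ≥ 1 represents the block t ≡ τ mod T. Assume for now that a process can check the class of the current block. *Idle* processes reset x whenever x = 1, and act with guard x = 0.

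For each class and each variable of a block, there is a *script*: a sequence of transitions guarded by x = 0. An idle process running the script first checks the class. Then, for each constraint in which the variable has coefficient a, it recruits |a| idle processes as *tokens*, one rendezvous at a time.

A token records the position of its constraint, the sign of a, and a delay in {0,1,2}. It counts the delay down using the guard x = 1 and a reset. The delays are chosen so that all tokens for the constraints of a block mature one time unit after the time of that block.

At maturity, with guard x = 0, a positive token may become idle on its own. A negative token can become idle only together with a mature positive token of the same constraint.

A process that finishes its script becomes idle. For the script of u_n, it first waits one time unit and then takes the goal transition.

If the machine accepts, take an integer solution with u > 0. In each period of length T, run each script as often as the value of its variable. A finite population suffices, since no process is busy for more than two time units.

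Conversely, consider a run witnessing LIVE. A process that misses one of its deadlines is stuck forever, so this happens only finitely often. In a sufficiently late period, every script is completed and every negative token is matched. Choose such a period in which the script of u_n is run. The numbers of executions of the scripts form a solution with u > 0.

### Checking the class without a controller

As in the lower bound of [1], we use deterministic components, so that all their copies agree. Processes choose their roles at time 0 or remain in the initial location.

For EXPTIME, let T be the product of the first m primes. For each prime, a counter process keeps the time modulo that prime. It advances with guard x = 1 and a reset, and can be read by rendezvous when x = 0. The block is first if all residues are 1, and last if all residues are 0. It is interior if some residue differs from 0 and some residue differs from 1.

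For 2EXPTIME, put ℓ = 2ᵐ and T = ℓ·2^ℓ. At each time τ ≥ 1, a *head* with guard x = 1 meets a *cell* with guard x = ℓ, and both reset x. A process still in the initial location can serve as a cell holding bit 0 if x < ℓ, and as a cell holding bit 0 and an end flag if x = ℓ.

The head adds its carry to the cell's bit. The carry is 1 initially and is set to 1 again after each flagged cell. By induction on τ, all heads acting at time τ agree, and so do all cells. They implement an ℓ-bit counter that overflows exactly at the multiples of T. The head remembers whether an overflow occurred in the current or the previous step, counting time 0 as an overflow. It can therefore display the class while x = 0.

In both constructions all steps occur at integer times. So both lower bounds hold in dense and in discrete time.

### RB-systems

The first construction is an RB-system with states (location, min(x,2)), in which the broadcast increments x. Unary rules can be padded with a partner that stays in the initial location.

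Let the goal transition pass through a special location on its way back to idle, and let the proposition P hold in that location when x = 0. Successive goal firings of one process are at least one time unit apart, so infinitely many of them force time to diverge. Hence the input is rejected if and only if every infinite execution of every process satisfies the fixed formula FG¬P.

EXPTIME is closed under complement, and the matching upper bound is proved in [5]. This completes the proof of Theorem B. ∎
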